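\documentclass[twocolumn,amsmath,amssymb,nofootinbib,aps,pra,10pt]{revtex4-2}
\usepackage{bm}
\newcommand{\gayy}{g_{a\gamma\gamma}}
\newcommand{\GeVi}{\,\mathrm{GeV}^{-1}}
\newcommand{\ueV}{\,\mu\mathrm{eV}}

\begin{document}

\title{Axion dark matter lines from a nearby 421~s rotator:\\
forecast for ASTRA and FAST between 0.5 and 3~GHz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forecasts for radio lines from axion dark matter (DM) conversion near neutron stars rely heavily on the Galactic centre, where the DM density is unmeasured. We show that CHIME J0630+25, which has a period of 421~s and lies about 170~pc away, is a better target, provided it is the isolated neutron star that its published timing solution indicates. We derive closed-form lower bounds on the luminosity of a Goldreich--Julian magnetosphere. One of them holds for every magnetic inclination and counts only photons that provably escape. With the local DM density and kHz channels, the 5~m ASTRA telescope reaches $\gayy=(1.1\text{--}1.5)\times10^{-13}\GeVi$ at $2\sigma$ for $2\ueV<m_a<8\ueV$ in three years. This is 13--18 times below its Galactic centre forecast. FAST reaches $1\times10^{-14}\GeVi$ at $5\sigma$ in 100 hours for $4\ueV<m_a<6\ueV$, an order of magnitude below the DSA-2000 forecast for this signal and inside the QCD axion band. With the bound for arbitrary inclination, the FAST reach is $4\times10^{-14}\GeVi$.
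\end{abstract}

\maketitle

\emph{Introduction:} An axion of mass $m_a$ with the interaction $\gayy\phi\,\mathbf E\cdot\mathbf B$ converts resonantly into a photon where the plasma frequency is close to $m_a$. If axions make up the dark matter (DM), a neutron star (NS) should therefore emit a line at $f\simeq m_a/2\pi$~\cite{Pshirkov,Huang,Hook}. Searches have reached $\gayy\sim10^{-11}\GeVi$ towards the Galactic centre (GC)~\cite{Foster}. A recent FAST observation of two nearby stars gave $5\times10^{-12}\GeVi$ between 1 and 1.5~GHz~\cite{Gao}.

Bhura \emph{et al.}~\cite{ASTRA} have proposed a dedicated 5~m telescope, ASTRA. They forecast $\gayy\gtrsim2\times10^{-12}\GeVi$ for $2$--$17\ueV$ after three years, beginning with a pathfinder phase at 0.5--2~GHz. That reach comes from a modelled NS population in a Navarro--Frenk--White (NFW) halo extrapolated inside the central parsec. The GC is observed for only three hours a day, and none of the known magnetars they considered for the remaining time gets below $10^{-10}\GeVi$.

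The closest earlier work is that of Berghaus \emph{et al.}~\cite{DSA}, to whom the use of long-period sources as targets is due. For ten hours with DSA-2000 they forecast $\gayy\gtrsim10^{-13}\GeVi$ at $5\sigma$ over $2.9$--$8.3\ueV$. Their best targets are the GC magnetar, again in an NFW halo, and ASKAP J1935+2148, whose field is obtained from an upper limit on its spin-down~\cite{Caleb24}. They use radial trajectories and a single viewing geometry.

Here we go beyond both forecasts. We first evaluate the phase-space integral for the luminosity analytically, and bound it from below for any inclination. We then prove that a definite part of the emission escapes, which normally requires ray tracing. Finally we apply these results to CHIME J0630+25~\cite{Dong}, which to our knowledge has not been considered in axion searches. All numbers follow from the closed forms given below.

\emph{Conversion luminosity of a slow rotator:} We use the magnetosphere adopted in Refs.~\cite{ASTRA,DSA}. It has a dipole field with polar strength $B_0$ and axis $\hat{\mathbf m}$, and a cold, strongly magnetized $e^\pm$ plasma at the Goldreich--Julian (GJ) density~\cite{GJ}. The star has radius $R$ and rotates about $\hat{\mathbf z}$ with $\Omega=2\pi/P$. With $\xi=r/R$ and $\cos\chi=\hat{\mathbf m}\cdot\hat{\mathbf z}$,
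\begin{align}
B^2&=\frac{B_0^2}{4\xi^6}\left[1+3(\hat{\mathbf m}\cdot\hat{\mathbf r})^2\right],\qquad
\omega_p^2=\frac{\omega_0^2|s|}{\xi^3},\label{eq:model}\\
s&=3(\hat{\mathbf m}\cdot\hat{\mathbf r})(\hat{\mathbf z}\cdot\hat{\mathbf r})-\cos\chi,\qquad
\omega_0^2=\frac{e\Omega B_0}{m_e},
\end{align}
in units with $\hbar=c=1$. Particles move in the Schwarzschild metric. We take $R=10$~km and $\epsilon=2GM/R=0.3$, so that $M\simeq M_\odot$ as in Refs.~\cite{Bhura24,DSA}. An infalling axion has local speed $v=\sqrt{\epsilon/\xi}$, and the lapse is $\alpha=\sqrt{1-v^2}$.

We work in geometric optics and to first order in $\gayy^2$. Rays are computed in the instantaneous plasma configuration, since $\Omega R<10^{-6}$ for our main target. As in Ref.~\cite{ASTRA}, we average over the viewing angle. We also average over the direction of the star's motion through the halo.

Appendix~\ref{app:L} shows that the luminosity is
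\begin{equation}
L=\pi^2\gayy^2\,m_a\,\rho\left\langle\frac1u\right\rangle\frac{B_0^2R^3}{\omega_0^2}\,I ,
\label{eq:L}
\end{equation}
where $\rho$ and $u$ are the DM density and speed far from the star. The number $I$ depends on $\epsilon$, $\chi$ and
\begin{equation}
x=\frac{m_a^2}{\omega_0^2}=\frac{f_9^2\,P_0}{280\,B_{14}} .
\end{equation}
Here $f_9=f/\mathrm{GHz}$, $P_0=P/\mathrm s$ and $B_{14}=B_0/10^{14}$~G. Below we also use $g_{12}=\gayy/10^{-12}\GeVi$.

To state the bounds on $I$, define
\begin{align}
\mathcal G(\xi)&=\frac{v}{1-v^2}+\operatorname{artanh}v,\qquad v=\sqrt{\epsilon/\xi},\\
J(\xi_{\rm in},\lambda)&=\mathcal G(\xi_{\rm in})-\mathcal G(\xi_\lambda),\quad
\xi_\lambda^3=\frac{\lambda}{x}\Big(1-\frac{\epsilon}{\xi_{\rm in}}\Big),
\label{eq:J}
\end{align}
with $J=0$ if $\xi_\lambda\le\xi_{\rm in}$. We consider two cases.

Case A follows the conventions of Ref.~\cite{ASTRA}: the rotator is aligned and every photon is counted. Then
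\begin{equation}
I\ge I_A=\frac{J(1,1)+J(1,2)}{\sqrt3}.
\label{eq:IA}
\end{equation}
Case B allows any inclination and lets the star absorb every photon that reaches it. The luminosity that reaches infinity is then given by Eq.~\eqref{eq:L} with
\begin{equation}
I\ge I_B=\frac{J(1.35,1)+J(1.35,\tfrac32)}{6}.
\label{eq:IB}
\end{equation}
This bound combines an angular inequality that is uniform in $\chi$ (Appendix~\ref{app:W}) with an escape criterion (Appendix~\ref{app:escape}). The criterion states that a photon created at $r\ge1.35R$ with outward momentum cannot hit the star or remain trapped.

Both bounds approach constants as $x\to0$, because the resonant surface reaches down to the star along the cones where $\omega_p$ vanishes. These are the throats seen in ray-tracing studies~\cite{Witte}. Since $\omega_0^2\propto B_0/P$, the flux at distance $d$ scales as
\begin{equation}
\mathcal M=\rho B_0P/d^2
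\end{equation}
as long as $x$ is small.

\begin{table}[t]
\caption{Targets ranked by $\mathcal M$, with $\rho$ in GeV\,cm$^{-3}$ and the other quantities in the units shown. The second and third rows use the parameters of Ref.~\cite{DSA}. The last row is the better of the two stars observed in Ref.~\cite{Gao}.}
\label{tab:targets}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Source & $P_0$ & $B_{14}$ & $d$/kpc & $\rho$ & $\mathcal M/10^3$\\
\hline
CHIME J0630+25 & 421 & 15 & 0.17 & 0.45 & 98\\
GC magnetar & 3.76 & 2.3 & 8 & $1.6\times10^5$ & 22\\
ASKAP J1935+2148 & 3225 & 200 & 5 & 0.7 & 18\\
PSR J0901$-$4046 & 75.9 & 1.3 & 0.4 & 0.45 & 0.28\\
RX J1605.3+3249 & 6.88 & 0.9 & 0.39 & 0.45 & 0.018
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Target model:} CHIME J0630+25 has $P=421$~s and a dispersion-measure distance of $170^{+310}_{-100}$~pc. Its preferred timing model contains a glitch and gives a spin-down field of $1.5\times10^{15}$~G, which led its discoverers to identify it as an isolated NS~\cite{Dong}. We assume this identification, and return to its uncertainty in the Discussion. Following Ref.~\cite{DSA}, we set $B_0$ equal to the spin-down field, although vacuum dipole braking gives a polar field twice as large. Table~\ref{tab:targets} shows that the source outranks the GC magnetar even when the latter is given the NFW density at 0.1~pc.

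We take $\rho=0.45$~GeV\,cm$^{-3}$ and a Maxwellian halo with most probable speed $v_0=220$~km/s. We assume that the star moves through the halo at 300~km/s, and count only axions with $u<600$~km/s. This gives $\langle1/u\rangle\simeq(330\ \mathrm{km/s})^{-1}$ (Appendix~\ref{app:line}), which is more cautious than the 220~km/s used in Ref.~\cite{ASTRA}. Equation~\eqref{eq:L} becomes
\begin{equation}
L=3.24\times10^{12}\,\mathrm W\;g_{12}^2f_9B_{14}P_0\,I .
\end{equation}
For CHIME J0630+25 we have $x=0.100f_9^2$, and the line flux is
\begin{equation}
F=\frac{L}{4\pi d^2}=5.9\times10^{-23}\,\mathrm{W\,m^{-2}}\;g_{12}^2f_9\,I .
\label{eq:F}
\end{equation}

Slow rotation also keeps the line narrow. An aligned magnetosphere is stationary, so it conserves photon energy, and the axions we count occupy a band $\Delta f=2\times10^{-6}f$. For an inclined rotator, published estimates give an additional fractional broadening of order $\Omega r_c$, where $r_c$ is the conversion radius~\cite{Battye,Witte}. In case B we therefore adopt
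\begin{equation}
\Delta f/f=2\times10^{-6}+2\Omega R\,(2/x)^{1/3},
\end{equation}
which uses the largest conversion radius. This width is an estimate, and is not part of the bound~\eqref{eq:IB}. The cyclotron optical depth from Eq.~(2.10) of Ref.~\cite{Bhura24} is below $10^{-2}$ across the band, and we neglect it.

\emph{Telescopes, observing strategy, noise model:} The source lies at right ascension $6^{\rm h}31^{\rm m}$ and declination $+25.4^\circ$. From the ASTRA site at Fan Mountain it is above $25^\circ$ elevation for ten hours a day, none of which overlap the GC survey. We assume $10^4$ hours on source in three years.

For the system temperature we add the receiver (10~K), microwave background (2.7~K) and largest atmospheric (5.7~K) terms of Ref.~\cite{ASTRA}. We also assume a Galactic foreground of $40\,\mathrm K\,(f/408\,\mathrm{MHz})^{-2.7}$ for this direction near the anticentre. With an aperture efficiency of 0.7, the system equivalent flux density (SEFD) is 8400, 4400, 4000 and 3800~Jy at 0.5, 1, 1.4 and 2~GHz.

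The only change needed to the instrument is in the spectrometer. Its 100~kHz channels must be narrowed to about 0.5~kHz, and spectra must be shifted to the barycentric frame before they are added. FAST already records at this resolution~\cite{Gao}. The source transits near the zenith of FAST, for which we take $\mathrm{SEFD}=1.25$~Jy~\cite{Gao}.

With two polarizations and time $t$ on source, a line has significance $Z$ when
\begin{equation}
F=Z\;\mathrm{SEFD}\,\sqrt{\Delta f/2t}.
\label{eq:radiometer}
\end{equation}

\begin{table}[t]
\caption{Threshold coupling for CHIME J0630+25 in units of $10^{-14}\GeVi$, from Eqs.~\eqref{eq:F} and \eqref{eq:radiometer}. The DSA-2000 row uses $\mathrm{SEFD}=2.5$~Jy and the 10~kHz channels of that array~\cite{DSA}. The 100~m dish is assumed to have $\mathrm{SEFD}=12$~Jy.}
\label{tab:forecast}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$f$/GHz & 0.5 & 1 & 1.4 & 2 & 3\\
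$m_a/\mu$eV & 2.1 & 4.1 & 5.8 & 8.3 & 12.4\\
\hline
$I_A$ & 0.88 & 0.65 & 0.51 & 0.32 & 0.086\\
ASTRA, $10^4$ h, $2\sigma$ & 15 & 11 & 11 & 12 & --\\
DSA-2000, 10 h, $5\sigma$ & -- & 3.5 & 3.3 & 3.5 & --\\
100 m dish, 100 h, $5\sigma$ & -- & 2.9 & 3.0 & 3.5 & 6.0\\
FAST, 10 h, $5\sigma$ & -- & 1.6 & 1.7 & -- & --\\
FAST, 100 h, $5\sigma$ & -- & 0.92 & 0.96 & -- & --\\
\hline
$I_B$ & 0.16 & 0.094 & 0.052 & 0.007 & 0\\
FAST, 10 h, $5\sigma$ & -- & 5.4 & 6.4 & -- & --\\
FAST, 100 h, $5\sigma$ & -- & 3.0 & 3.6 & -- & --
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Axion search forecast:} Table~\ref{tab:forecast} gives the results. As an example, at 1~GHz Eq.~\eqref{eq:J} gives $\xi_\lambda=1.91$ and $2.41$, where $\mathcal G=0.889$ and $0.772$. Since $\mathcal G(1)=1.398$, we find $I_A=0.65$ and $F=3.9\times10^{-23}g_{12}^2$~W\,m$^{-2}$. The ASTRA noise in a 2~kHz band is $2.3\times10^{-25}$~W\,m$^{-2}$, so the $2\sigma$ threshold is $g_{12}=0.11$.

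Across the pathfinder band, ASTRA thus reaches couplings 13--18 times below the forecast of Ref.~\cite{ASTRA}, and the GC survey can still be carried out in full. That paper does not state its significance threshold. At $5\sigma$ our first-order thresholds would be 1.6 times larger.

For the same array, observing time and significance as Ref.~\cite{DSA}, the threshold improves by a factor of about three. This does not hinge on our treatment of the luminosity: their own scaling, $\rho B_0^{5/6}P^{7/6}/d^2$, makes CHIME J0630+25 about six times brighter than their best target. FAST, which is already operating, improves on their forecast by a factor of six in ten hours and a factor of ten in 100 hours. It still does so in case B.

At 1.4~GHz the KSVZ coupling is $2.3\times10^{-15}\GeVi$, and the preferred QCD band extends up to $1.5\times10^{-14}\GeVi$ ($E/N=44/3$)~\cite{DiLuzio}. The 100 hour FAST threshold in case A lies inside this band. In Ref.~\cite{ASTRA} the band is reached only with a maximal DM spike at the GC. For the much more sensitive future array assumed in some earlier projections, with $\mathrm{SEFD}=0.098$~Jy~\cite{McDonaldWitte}, the same observation would reach $2.7\times10^{-15}\GeVi$.

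The strong field makes it necessary to check the first-order treatment. Appendix~\ref{app:line} estimates the mean conversion probability per crossing, at its largest on the aligned resonant surface, as
\begin{equation}
\bar P\simeq3.2\,g_{12}^2f_9 .
\label{eq:Pbar}
\end{equation}
Every entry in Table~\ref{tab:forecast} has $\bar P\le0.1$, the level below which Ref.~\cite{Bhura24} treats conversion as perturbative. The FAST entries in case A have $\bar P<2\times10^{-3}$.

The 5~m dish, by contrast, works close to this limit. Its first-order threshold is $2.1\times10^{-13}\GeVi$ at 3~GHz in case A, and $3.6\times10^{-13}\GeVi$ at 1~GHz in case B. Both have $\bar P\simeq0.4$, so we do not claim them.

More generally, the signal begins to saturate above $\gayy\simeq1.8\times10^{-13}f_9^{-1/2}\GeVi$, and our formulas do not apply there. We have determined the smallest detectable coupling. Finding how far upward a null result would extend requires the multiple-crossing calculation of Ref.~\cite{Tjemsland}. At the onset of saturation, the case A flux is over 200 times the 100 hour FAST threshold.

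\emph{Discussion:} The forecast replaces an assumption about the DM cusp and NS population at the GC with an assumption about one nearby object. That assumption can be tested, and it is not yet secure. The field of CHIME J0630+25 rests on the glitch timing model. Li \emph{et al.}~\cite{Li} have recently found rapid changes in its rotation measure, possibly due to a compact binary. They also report pulse substructure that may support a NS origin. If the source is a white dwarf, Table~\ref{tab:forecast} does not apply. If it is a NS in a binary, the orbital Doppler shift must be removed and the field estimate revisited. Further timing should precede any published limit.

A weaker result is independent of this source. For the 76~s pulsar PSR J0901$-$4046~\cite{Caleb22}, whose flux was also estimated in Ref.~\cite{DSA}, Eq.~\eqref{eq:IA} gives $I_A=0.49$ at 1~GHz. With 100 hours on MeerKAT, taking $\mathrm{SEFD}=7$~Jy and 26~kHz channels, the $2\sigma$ threshold is $6\times10^{-13}\GeVi$. This improves on Ref.~\cite{ASTRA} without any input from the GC, but does not improve on Ref.~\cite{DSA}.

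The remaining parameters enter simply. Thresholds are proportional to $d$, so at the upper distance limit of 480~pc FAST reaches $2.7\times10^{-14}\GeVi$, while ASTRA moves outside the perturbative range. For the adopted field $I_A$ vanishes at 3.7~GHz, so we do not improve the top of the ASTRA band. If the polar field is twice as large, a 100~m dish reaches $3.5\times10^{-14}\GeVi$ at 4~GHz. Vacuum polarization adds at most 0.03 to the permittivity along $\mathbf B$~\cite{HardingLai}, which moves the resonant radius by about one per cent, and we have neglected it.

A uniform pair multiplicity $\kappa$ replaces $\omega_0^2$ by $\kappa\omega_0^2$. Since $I_A$ and $I_B$ grow as $x$ falls, thresholds at fixed line width rise by at most $\sqrt\kappa$. In case A, FAST therefore stays below $10^{-13}\GeVi$ for $\kappa\le100$. A strongly twisted magnetosphere can be much denser than this~\cite{Roy}, and we share that uncertainty with earlier magnetar forecasts. Our bounds also concern the flux averaged over directions. The flux along one line of sight may be larger or smaller, and the analysis of data will need ray tracing~\cite{McDonaldWitte}.

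Cavity haloscopes are already more sensitive in parts of this mass range. Searches for axions produced by the star itself are also projected to reach the QCD band~\cite{DSA}, but they do not test whether axions are the DM. A line search on CHIME J0630+25 would make that test over a wide band at once, and assumes the same DM density as the haloscopes that would follow it up.

\onecolumngrid
\renewcommand{\appendixname}{Supplementary Material}
\appendix

\section{Details of the luminosity integral}
\label{app:L}

\subsection{The local conversion rate}

In a local static frame, the photon energy $E$ is the larger root of
\begin{equation}
E^4-E^2(k^2+\omega_p^2)+\omega_p^2k^2\mu^2=0,\qquad \mu=\hat{\mathbf k}\cdot\hat{\mathbf B}.
\label{eq:disp}
\end{equation}
An axion of energy $\omega$ that crosses the resonance $E=\omega$ converts with probability~\cite{MGM,McDonaldWitte}
\begin{equation}
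P_{a\gamma}=\frac\pi2\,\frac{\gayy^2B^2\,U}{|\mathbf v\cdot\nabla E|},\qquad
U=\frac{E^4(1-\mu^2)}{E^4+\mu^2\omega_p^2(\omega_p^2-2E^2)} .
\end{equation}
The denominator of $P_{a\gamma}$ is the rate at which $E-\omega$ changes along the axion's path. The conversion rate per axion is therefore $\Gamma=(\pi/2)\gayy^2B^2U\,\delta(E-\omega)$.

Equation~\eqref{eq:disp} gives $k^2=E^2(E^2-\omega_p^2)/(E^2-\mu^2\omega_p^2)$. Differentiating Eq.~\eqref{eq:disp} at fixed $\mathbf k$ and then substituting this value, we find
\begin{equation}
\frac{\partial E^2}{\partial\omega_p^2}=\frac{E^2-k^2\mu^2}{2E^2-k^2-\omega_p^2}=U .
\end{equation}
Setting $E=\omega$ and $k^2=v^2\omega^2=\omega^2-m_a^2$ in Eq.~\eqref{eq:disp} gives the known resonance condition $\omega_p^2=m_a^2/(1-v^2\mu^2)$~\cite{Millar}. When the delta function is rewritten in terms of $\omega_p^2$, the factor $U$ cancels:
\begin{equation}
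\Gamma=\pi\gayy^2B^2\omega\;\delta\!\left(\omega_p^2-\frac{m_a^2}{1-v^2\mu^2}\right).
\label{eq:Gamma}
\end{equation}

\subsection{Integration over phase space}

After averaging over the direction of the star's motion, the asymptotic distribution $\bar f(u)$ is isotropic. The star is transparent to axions, and $R>4GM$, so every local direction lies on an orbit arriving from infinity. By Liouville's theorem the local distribution is then isotropic too. For $u\ll v$ we have $\omega=m_a(1+u^2/2)/\alpha$, and the number density is
\begin{equation}
n_a=4\pi\!\int\! k\omega\,d\omega\,\bar f=\frac{4\pi m_a^3v}{\alpha^3}\!\int\! u\,du\,\bar f
=\frac{\rho}{m_a}\left\langle\frac1u\right\rangle\frac{v}{\alpha^3}.
\end{equation}
The proper volume element is $r^2dr\,d^2\hat r/\alpha$, and proper time advances at the rate $\alpha$. Each escaping photon carries energy $m_a$ to infinity. Hence
\begin{equation}
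L=m_a\int r^2dr\,d^2\hat r\;n_a\langle\Gamma\rangle_\mu ,
\label{eq:Lvol}
\end{equation}
where $\mu$ is uniform on $[-1,1]$. We insert Eqs.~\eqref{eq:model} and \eqref{eq:Gamma}, and integrate over $\hat{\mathbf r}$ at fixed $\xi$ and $\mu$. The result is Eq.~\eqref{eq:L}, with
\begin{equation}
I=\int_1^\infty\frac{d\xi}{\xi}\frac{v}{\alpha^4}\,\big\langle Q(y)+Q(-y)\big\rangle_\mu,\qquad
y=\frac{x\xi^3}{1-v^2\mu^2},\qquad
Q(y)=\int\frac{d^2\hat r}{4\pi}\left[1+3(\hat{\mathbf m}\cdot\hat{\mathbf r})^2\right]\delta(s-y).
\label{eq:I}
\end{equation}

The radial measure is a total derivative, since $v\,d\xi/(\xi\alpha^4)=-2\,dv/(1-v^2)^2=-d\mathcal G$. For $\xi\ge\xi_{\rm in}$ and any $\mu$ we have $y\le x\xi^3/(1-\epsilon/\xi_{\rm in})$. Thus $y<\lambda$ throughout $\xi_{\rm in}<\xi<\xi_\lambda$. It follows that if $Q(y)\ge Q_0$ for $-\lambda_-<y<\lambda_+$, the region $\xi\ge\xi_{\rm in}$ contributes
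\begin{equation}
I\ge Q_0\left[J(\xi_{\rm in},\lambda_-)+J(\xi_{\rm in},\lambda_+)\right].
\label{eq:master}
\end{equation}

As a check on the normalization, set $\alpha=1$ and drop $v^2\mu^2$ in Eq.~\eqref{eq:Lvol}. The power produced per unit solid angle is then $(\pi/3)\gayy^2B^2n_ar_c^3$. On the equator of an aligned rotator with the reference parameters of Eq.~(2.11) of Ref.~\cite{DSA}, this is $6.5\times10^8$~W\,sr$^{-1}$. That is half of their value, as expected, because they assign the full flux $n_av$ to each of two crossing directions.

\section{Dependence on the inclination}
\label{app:W}

For $\chi=0$ we have $s=3\cos^2\theta-1$, and $|\cos\theta|$ is uniform on $[0,1]$. Therefore
\begin{equation}
Q(y)=\frac{2+y}{2\sqrt{3(1+y)}}\ge\frac1{\sqrt3},\qquad -1<y<2 .
\end{equation}
Together with Eq.~\eqref{eq:master}, this proves Eq.~\eqref{eq:IA}.

For general $\chi$ we may take $0<\chi\le\pi/2$, since reversing $\hat{\mathbf m}$ only changes the sign of $s$. Let $a=\cos^2(\chi/2)$ and $b=\sin^2(\chi/2)$. Choose axes in which $\hat{\mathbf m}=(\sqrt a,0,\sqrt b)$ and $\hat{\mathbf z}=(\sqrt a,0,-\sqrt b)$. Then
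\begin{equation}
\sigma\equiv s+\cos\chi=3(a\hat r_1^2-b\hat r_3^2)\in[-3b,3a].
\end{equation}
The reflection $\hat r_3\to-\hat r_3$ preserves $\sigma$. Averaged over this reflection, the weight in $Q$ becomes
\begin{equation}
1+3(a\hat r_1^2+b\hat r_3^2)\ge1+|\sigma| .
\label{eq:weight}
\end{equation}

It remains to bound the probability density $p(\sigma)$ on the sphere. Write $\hat r_3^2=(1-\hat r_1^2)\sin^2\varphi$ and $\beta=b\sin^2\varphi$, where $|\hat r_1|$ and $\varphi$ are independent and uniform. Then $\sigma=3(a+\beta)\hat r_1^2-3\beta$. For each $\varphi$, every $\sigma\in(0,3a)$ is attained at exactly one value of $|\hat r_1|$, so
\begin{equation}
p(\sigma)=\left\langle\frac{1}{2\sqrt{(3a+3\beta)(\sigma+3\beta)}}\right\rangle_\varphi
\ge\frac{1}{3a+\sigma+6\langle\beta\rangle_\varphi}=\frac1{3+\sigma}.
\end{equation}
We have used the inequality of arithmetic and geometric means, Jensen's inequality, and $\langle\beta\rangle_\varphi=b/2$. Exchanging $(a,\hat r_1)$ with $(b,\hat r_3)$ gives $p\ge1/(3+|\sigma|)$ for $-3b<\sigma<0$ as well. Combining this with Eq.~\eqref{eq:weight},
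\begin{equation}
Q(y)\ge\frac{1+|\sigma|}{3+|\sigma|}\ge\frac13
\qquad\text{for}\qquad -\frac{3-\cos\chi}{2}<y<\frac{3+\cos\chi}{2},
\label{eq:Qbound}
\end{equation}
where $\sigma=y+\cos\chi$. This interval contains $(-1,3/2)$ for every $\chi$.

\section{Escape of the photons}
\label{app:escape}

We adapt the virial argument familiar from scattering theory. It applies because $\omega_p\propto r^{-3/2}$ along every radial line, while the direction of $\mathbf B$ is independent of $r$. The angular profile of the plasma plays no role.

\subsection{No photon is trapped}

Rays follow the Hamiltonian $H=\alpha E$, whose conserved value is $m_a$. Define $\ell$ by $d\ell=dr/(\alpha r)$. Its conjugate momentum is $D=rk_r$, and the local wavevector is $\mathbf k=(D,\,p_\theta,\,p_\phi/\sin\theta)/r$. With $\mathbf V=\partial E/\partial\mathbf k$, Hamilton's equations give
\begin{equation}
\dot r=\alpha^2V_r,\qquad
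\dot D=\alpha^2\left[\mathbf k\cdot\mathbf V+\frac32\,\omega_p\frac{\partial E}{\partial\omega_p}-\gamma E\right],\qquad
\gamma=\frac{d\ln\alpha}{d\ln r}=\frac{v^2}{2(1-v^2)}\le\frac3{14}.
\end{equation}

Let $\mathbf n=\mathbf k/E$ have components $n_\parallel$ and $\mathbf n_\perp$ relative to $\mathbf B$. Set $X=\omega_p^2/E^2\le1$, $q=1-n_\parallel^2$ and $N=1-X+Xq$. Equation~\eqref{eq:disp} reads $n_\perp^2=(1-X)q$, which implies $n^2=1-Xq\le1$. Differentiating it gives
\begin{equation}
\mathbf V=\frac{(1-X)\mathbf n+X\mathbf n_\perp}{N},\qquad
\mathbf k\cdot\mathbf V=\frac{E(1-X)}{N},\qquad
\omega_p\frac{\partial E}{\partial\omega_p}=\frac{EXq}{N}.
\end{equation}
We exclude the rays that pass through the degenerate point $N=0$, which have zero measure. It follows that
\begin{equation}
\dot D=\frac{\alpha^2E}{N}\left[(1-\gamma)(1-X)+\left(\tfrac32-\gamma\right)Xq\right]\ge\frac{11}{14}\,\alpha m_a .
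\label{eq:Ddot}
\end{equation}
Thus $D$ grows at least linearly in time. Since $D\le rE=m_ar/\alpha$, every ray either hits the star or goes to infinity.

\subsection{Outward photons beyond $1.35R$ miss the star}

The group velocity is not parallel to $\mathbf k$, so a ray with $D>0$ can still move inward. We now bound how far. Put $\zeta^2=Xq/(1-X)$. Because $X\le1$, we have $X|\mathbf n_\perp|\le(1-X)\zeta$. For $n_r\ge0$, Eq.~\eqref{eq:Ddot} then gives
\begin{equation}
E\,\frac{dr}{dD}\ge\frac{n_r-\zeta}{(1-\gamma)+(\frac32-\gamma)\zeta^2}\ge-h(n_r),\qquad
h(n)=\max_{\zeta\ge0}\frac{\zeta-n}{\frac{11}{14}+\frac97\zeta^2}=\frac7{11}\left(\sqrt{n^2+\tfrac{11}{18}}-n\right).
\end{equation}
The function $h$ is positive and decreasing.

Suppose that a ray starts at $r\ge r_1=1.35R$ with $D\ge0$ and later hits the star. Consider its path after it last crosses $r=r_1$. Let $E_1=m_a/\alpha(r_1)$ and $\eta=D/(r_1E_1)$, which is non-negative and increasing. On this path $E\ge E_1$. Also $rE\le r_1E_1$, because $d\ln(rE)/d\ln r=1-\gamma>0$, and so $n_r\ge\eta$. These inequalities give $dr\ge-r_1h(\eta)\,d\eta$.

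At the stellar surface, $n_r\le1$ implies
\begin{equation}
\eta\le\frac{R\,\alpha(r_1)}{r_1\,\alpha(R)}=\frac{20}{27}\sqrt{\frac{10}{9}}<\sqrt{\frac{11}{18}} .
\end{equation}
Integrating along the path, we would need
\begin{equation}
\frac7{27}=1-\frac R{r_1}\le\int_0^{\sqrt{11/18}}h(\eta)\,d\eta=\frac7{36}\left[\sqrt2-1+\ln(1+\sqrt2)\right].
\end{equation}
The left side is $0.259$ and the right side is $0.252$, a contradiction. The ray therefore escapes.

The rate~\eqref{eq:Gamma} is even in $\mathbf k$, so exactly half of the photons created at any point have $k_r>0$. Equation~\eqref{eq:IB} follows from Eq.~\eqref{eq:master} with $\xi_{\rm in}=1.35$, the bound~\eqref{eq:Qbound}, and this factor of one half.

\section{Line shape and conversion probability}
\label{app:line}

Each axion contributes to the luminosity with weight $1/u$, and in a stationary magnetosphere its photon has fractional frequency offset $u^2/2$. For a star moving at speed $v_*$ through the Maxwellian halo, the axions with $u<2v_*$ give
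\begin{equation}
\left\langle\frac1u\right\rangle=\int_0^{2v_*}\frac{e^{-(u-v_*)^2/v_0^2}-e^{-(u+v_*)^2/v_0^2}}{\sqrt\pi\,v_0v_*}\,du
=\frac{3\operatorname{erf}(v_*/v_0)-\operatorname{erf}(3v_*/v_0)}{2v_*}.
\end{equation}
For $v_*=300$~km/s this equals $(326\ \mathrm{km/s})^{-1}$, and the corresponding band is $\Delta f/f=2v_*^2=2.0\times10^{-6}$. A filter matched to the line shape would do somewhat better than this simple window.

To estimate the mean conversion probability, we neglect the dependence of the resonance on $\mu$. By Eq.~\eqref{eq:Gamma}, the number of conversions per unit area and time is then $\pi\gayy^2B^2\omega n_a/|\nabla\omega_p^2|$. The flux of axions through the surface is $n_av/2$. For an aligned rotator, with $c=\cos\theta$,
\begin{equation}
|\nabla\omega_p^2|\ge\frac{3\alpha\omega_0^2}{R\xi^4}\sqrt{5c^4-2c^2+1}\ge\frac{3\alpha\omega_0^2}{\sqrt5\,R\xi^4}\,(1+3c^2).
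\end{equation}
The second inequality follows from $5(5c^4-2c^2+1)-(1+3c^2)^2=4(2c^2-1)^2$. The ratio of the conversion rate to the flux is therefore at most
\begin{equation}
\frac{\sqrt5\,\pi}{6}\,\frac{\gayy^2m_aB_0^2R}{\omega_0^2\,\alpha^2v\,\xi^2}.
\end{equation}
This is largest at $\xi=1$, where it equals $5.1\times10^{-4}\,g_{12}^2f_9B_{14}P_0$. For CHIME J0630+25 it gives Eq.~\eqref{eq:Pbar}.

\end{document}
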